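\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\e}{\mathrm e}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Monotonicity of the speed on dynamical percolation]{Global monotonicity of the speed of biased random walk on dynamical percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
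We consider the biased random walk on dynamical percolation on $\Z^d$, $d\ge2$, with density $p$ and refresh rate $\mu$. Its speed is known to be increasing for large values of the bias exactly when $\mu^2\ge p(1-p)$. We prove that under this condition the speed has a positive derivative at every bias. Hence the speed is monotone if and only if $\mu^2\ge p(1-p)$, which answers a question of Andres, Gantert, Schmid and Sousi. We also show that the speed is unimodal just below the critical curve, whereas far below the curve it can have arbitrarily many local maxima.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines when the speed of a biased random walk on dynamical percolation is a monotone function of the bias. The unbiased walk goes back to Peres, Stauffer and Steif~\cite{PSS}, and the following biased version to Andres, Gantert, Schmid and Sousi~\cite{AGSS}.

Let $d\ge2$, $p\in(0,1)$ and $\mu>0$. The initial environment $\eta_0\in\{0,1\}^{E(\Z^d)}$ has the Bernoulli product law $\pi_p$. Each edge is refreshed independently at rate $\mu$, and then becomes \textbf{open} (state $1$) with probability $p$ and \textbf{closed} otherwise. A walker $(X_t)_{t\ge0}$ starts at the origin and attempts jumps at rate~$1$. Given a bias $\lambda>0$, the attempted step is $\pm\e_1$ with probability $e^{\pm\lambda}/Z_\lambda$, and it is each of the other $2d-2$ unit vectors with probability $1/Z_\lambda$, where
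\[
Z_\lambda=e^\lambda+e^{-\lambda}+2d-2 .
\]
The step is carried out if and only if the corresponding edge is open at that moment.

We first recall what is known about the speed.

\begin{theorem}[{\cite[Theorems 1.2, 1.3, Propositions 3.1, 4.1]{AGSS}, \cite[Theorems 1.3, 1.4]{OS}}]\label{thm:known}
We have $X_t/t\to(v(\lambda),0,\dots,0)$ almost surely and in mean. The function $v$ is positive and continuously differentiable, $v'(0+)>0$, and as $\lambda\to\infty$,
\[
v(\lambda)=\frac{\mu p}{1-p+\mu}-\frac{(2d-2)p\,(\mu^2-p(1-p))}{(1-p+\mu)^2}\,e^{-\lambda}+\cO(e^{-2\lambda}).
\]
If $\mu^2=p(1-p)$, the error term equals $-Ce^{-2\lambda}+\cO(e^{-3\lambda})$ with $C>0$. The speed is eventually strictly increasing if $\mu^2\ge p(1-p)$, and eventually strictly decreasing otherwise.
\end{theorem}

This leaves the intermediate values of $\lambda$ open. Question~1.7 of~\cite{AGSS} asks whether the speed can fail to be monotone although $\mu^2>p(1-p)$. Our main result says that it cannot.

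\begin{theorem}[Global monotonicity]\label{thm:main}
Let $d\ge2$, $p\in(0,1)$ and $\mu>0$. If $\mu^2\ge p(1-p)$, then $v'(\lambda)>0$ for every $\lambda>0$. Consequently, $v$ is strictly increasing on $(0,\infty)$ if and only if $\mu^2\ge p(1-p)$.
\end{theorem}

For $\mu^2<p(1-p)$ the speed increases at small bias and decreases at large bias, so one might expect it to be unimodal. This is true near the critical curve and false in general.

\begin{theorem}[The speed below the critical curve]\label{thm:below}
Let $d\ge2$.
\begin{itemize}
\item[\rm(1)] For every $p\in(0,1)$ there is $\mu_0<\sqrt{p(1-p)}$ with the following property. If $\mu_0<\mu<\sqrt{p(1-p)}$, then for some $\lambda_*>0$ we have $v'>0$ on $(0,\lambda_*)$ and $v'<0$ on $(\lambda_*,\infty)$.
\item[\rm(2)] For every $K\in\N$ there is $M\in\N$ such that, for all sufficiently small $p$ and $\mu=p^M$, the speed has at least $K$ local maxima. More precisely, there are $K$ disjoint compact intervals on each of which $v$ attains its maximum only in the interior.
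\end{itemize}
\end{theorem}

\begin{remark}
Figure~2 of~\cite{AGSS} displays three conceivable graphs of $v$. Theorem~\ref{thm:main} excludes the first and the third, and Theorem~\ref{thm:below}(1) shows that the second occurs. The results of~\cite{OS} are used only for Theorem~\ref{thm:below}(1).
\end{remark}

\subsection{Related work}
For $d\ge2$, monotonicity on the whole half-line was previously obtained in two perturbative regimes with unspecified thresholds: $\mu$ large given $p$, and $p$ close to $1$ given $\mu$; see \cite[Propositions 5.1, 5.2]{AGSS}. For $d=1$ it always holds, by a coupling~\cite{AGSS}. Subsequent work on monotonicity concerns large bias. Olzhabayev and Schmid~\cite{OS} settled the behaviour on the critical curve, Yang and Wang~\cite{YW} gave a criterion for an arbitrary direction of the bias, and Couillard~\cite{C} treated dynamical conductances. On a static supercritical cluster the picture is different, as the speed vanishes above a critical bias~\cite{FH}.

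Our method is analytic. Avena, Blondel and Faggionato~\cite{ABF} studied the environment seen from a walker in $L^2$, assuming that the walker perturbs the generator by less than its spectral gap. Here the gap $\mu$ may be arbitrarily small, while the perturbation has norm of order one. Resolvent estimates in the Walsh basis are a familiar tool for exclusion processes~\cite{KLO}. The proof of Theorem~\ref{thm:below}(2) uses a variant of the regeneration idea of~\cite{PSS}, and a description of small transition probabilities by spanning trees in the spirit of Freidlin and Wentzell~\cite{FW}.

\subsection{Overview of proof ideas}
We write $1/v$ in terms of a matrix element of a non-symmetric resolvent. We then conjugate by a weight which depends on how far a Walsh function reaches behind and ahead of the walker. Since the walk is reversible with respect to $e^{2\lambda x_1}$, suitable weights remove much of the asymmetry. The condition $\mu\ge\sqrt{p(1-p)}$ controls what remains, and energy estimates then give the sign of $v'$. Two choices of the weight cover all parameters.

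For Theorem~\ref{thm:below}(2), consider a U-shaped cluster with $n$ edges whose two tips point in the direction of the bias. The walker passes between the tips at a rate of order $e^{-n\lambda}$. When this rate falls below $\mu$, the walker loses access to one tip, and the speed drops by an amount of order $\mu p^{n+1}$. Between two such drops the speed rises, because backward steps become rarer.

\subsection{Organisation}
Section~\ref{sec:formula} contains the formula for the speed. Theorem~\ref{thm:main} is proved in Section~\ref{sec:mono} and Theorem~\ref{thm:below} in Section~\ref{sec:below}.

\subsection{Open problems}
Our results do not identify the region of unimodality.

\begin{question}
For which $p$ and $\mu$ with $\mu^2<p(1-p)$ is the speed unimodal? Is this always the case when $p$ is supercritical?
\end{question}

\section{A resolvent formula for the speed}\label{sec:formula}

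Throughout, $q=1-p$ and $z=e^{-\lambda}$, and we set
\[
r=\frac{e^\lambda}{Z_\lambda},\qquad l=\frac{e^{-\lambda}}{Z_\lambda}=rz^2,\qquad s=\frac1{Z_\lambda}=rz,\qquad \delta=(2d-2)s,
\]
\[
b=r-l,\qquad c=r+l=1-\delta,\qquad u=1-b=\delta+2l,\qquad h=\frac{s^2}{c}\in[l/2,l].
\]
A prime denotes the derivative in $\lambda$. One checks that
\begin{equation}\label{eq:der}
r'=ur,\qquad s'=-bs,\qquad b'=c(\delta+4h)=bu+2l .
\end{equation}
Since $d\ge2$, we have $(\sqrt r+\sqrt l)^2=c+2s\le1$. This gives
\begin{equation}\label{eq:elem}
r\le(1-\sqrt l)^2,\qquad u\ge2\sqrt l,\qquad b\sqrt l\le\tfrac18,\qquad \sqrt l\,(1-z^2)\le z(1-z)\le\tfrac14 .
\end{equation}

We work in the real space $L^2(\pi_p)$. The Walsh functions $\phi_A=\prod_{e\in A}\frac{\eta(e)-p}{\sqrt{pq}}$, indexed by finite sets $A$ of edges, form an orthonormal basis, and we write $w_A=\ip{w}{\phi_A}$. Let $\cH$ be the subspace of functions of mean zero. Put $e_\pm=\{0,\pm\e_1\}$, $\eta_\pm=\eta(e_\pm)$, $\phi_\pm=\phi_{\{e_\pm\}}$ and $w_\pm=\ip w{\phi_\pm}$.

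Define $N\phi_A=|A|\phi_A$ and $T_k\phi_A=\phi_{A+\e_k}$, abbreviate $T=T_1$, and let $P_k$ be multiplication by $\eta(\{0,\e_k\})$. The environment seen from the walker has generator $L$ given by
\[
-L=\mu N+S+(r-lT^*)P_1(1-T),\qquad S=s\sum_{k=2}^d(1-T_k)^*P_k(1-T_k)\ge0 .
\]
Let $Qw=P_1w-p^{-1}\ip{\eta_+}w\eta_+$. This is the orthogonal projection onto the span of the functions $p^{-1/2}\eta_+\phi_A=\sqrt p\,\phi_A+\sqrt q\,\phi_{A\cup e_+}$ with $A\ne\emptyset$ and $e_+\notin A$. Hence $Q1=Q\phi_+=0$, and
\begin{equation}\label{eq:Q}
\|Qw\|^2=\sum_{\substack{A\ne\emptyset\\ e_+\notin A}}\big(\sqrt p\,w_A+\sqrt q\,w_{A\cup e_+}\big)^2,\qquad
\|QTw\|^2=\sum_{\substack{A\ne\emptyset\\ e_-\notin A}}\big(\sqrt p\,w_A+\sqrt q\,w_{A\cup e_-}\big)^2 .
\end{equation}
Since $(\sqrt p\,x+\sqrt q\,y)^2\le(p+q/2)(x^2+2y^2)$, we get
\begin{equation}\label{eq:QT}
\|QTw\|^2\le\tfrac{1+p}2\ip w{Nw}.
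\end{equation}

The \textbf{level} of an edge $\{x,y\}$ is $\min(x_1,y_1)$. A nonempty set of edges is \textbf{front} if all its levels are nonnegative, \textbf{back} if all are negative, and \textbf{mixed} otherwise. Thus $\{e_+\}$ is front, $\{e_-\}$ is back, and mixed sets have at least two elements. Given $\alpha,\sigma>0$, define diagonal operators on $\cH$ by
\[
\tau\phi_A=\begin{cases}\alpha\,\phi_A,&A\text{ front},\\ \alpha\sigma\,\phi_A,&A\text{ mixed},\\ \sigma\,\phi_A,&A\text{ back},\end{cases}
\qquad\qquad\check\tau=z^2\tau^{-1},
\]
and put
\[
D=\sqrt r\,Q(1-T\tau),\qquad \check D=\sqrt r\,Q(1-T\check\tau),\qquad \cK=\cK_{\alpha,\sigma}=S+\check D^*D,\qquad \cL=\mu N+\cK .
\]
The operator $\cK$ is bounded on $\cH$, so $\cL$ and $\cL^*$ have the domain of $N$. We call $\cL$ \textbf{coercive} if $\ip w{\cL w}\ge\gamma\|w\|^2$ on this domain for some $\gamma>0$. Then $\cL^*$ is coercive too, and $\varepsilon+\cL$ has a bounded inverse for every $\varepsilon>-\gamma$.

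\begin{lemma}\label{lem:formula}
If $\cL$ is coercive, then
\begin{equation}\label{eq:formula}
\frac pv=\frac1b+qR,\qquad\text{where}\qquad R=\frac{\ip{\phi_+-\sigma\phi_-}{\cL^{-1}(\phi_+-z^2\sigma^{-1}\phi_-)}}{1-z^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $v_\varepsilon=\varepsilon^2\int_0^\infty e^{-\varepsilon t}\,\E[X_t\cdot\e_1]\,dt$. This is analytic in $\varepsilon>0$ and tends to $v$ as $\varepsilon\to0$. The local drift is
\[
\mathfrak d=r\eta_+-l\eta_-=pb+r\sqrt{pq}\,(\phi_+-z^2\phi_-).
\]
Take $\varepsilon$ large. As $L+\mu N$ is bounded, the expansion of the resolvent over the number of attempted jumps converges in $L^2(\pi_p)$, and $v_\varepsilon=\varepsilon\ip1\chi$ with $\chi=(\varepsilon-L)^{-1}\mathfrak d$. Extend $\cK_{1,1}=S+(r-lT^*)Q(1-T)$ by zero on the constants. By the definition of $Q$,
\[
(\varepsilon+\mu N+\cK_{1,1})\chi=\gamma_\varepsilon\mathfrak d,\qquad \gamma_\varepsilon=1-p^{-1}\ip{\eta_+-\eta_-}\chi .
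\]
Taking means gives $v_\varepsilon=\gamma_\varepsilon pb$. Solving for the component of $\chi$ in $\cH$ gives $\gamma_\varepsilon=1-\gamma_\varepsilon qrR_\varepsilon$, where
\[
R_\varepsilon=\ip{\phi_+-\phi_-}{(\varepsilon+\mu N+\cK_{1,1})^{-1}(\phi_+-z^2\phi_-)} .
\]
Thus $v_\varepsilon(1+qrR_\varepsilon)=pb$.

Let $[-i(A),j(A)]$ be the smallest interval containing $0$ and all levels of $A$, and define $W\phi_A=\sigma^{-i(A)}\alpha^{j(A)}\phi_A$ on finite linear combinations of Walsh functions. The operators $P_k$ only add or delete edges of level $0$, and $T_2,\dots,T_d$ preserve levels. So $W$ commutes with $N$, $S$ and $Q$. Moreover, on $\cH$ we have $WTW^{-1}=T\tau$, and hence $WT^*W^{-1}=\tau^{-1}T^*$. Therefore $W\cK_{1,1}W^{-1}=\cK_{\alpha,\sigma}$. Each term of the Neumann series for $R_\varepsilon$ involves only finite linear combinations, so for large $\varepsilon$ we may conjugate term by term and obtain
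\[
v_\varepsilon\Big(1+qr\ip{\phi_+-\sigma\phi_-}{(\varepsilon+\cL)^{-1}(\phi_+-z^2\sigma^{-1}\phi_-)}\Big)=pb .
\]
By coercivity and analytic continuation this holds for all $\varepsilon>0$. Let $\varepsilon\to0$ and use $b=r(1-z^2)$.
\end{proof}

The operator $\cK$ is smooth in $(\lambda,\alpha,\sigma)$ in operator norm, so coercivity is an open condition. We may therefore differentiate \eqref{eq:formula} along any smooth curve $\lambda\mapsto(\alpha,\sigma)$ through a point where $\cL$ is coercive. Along such a curve, by \eqref{eq:der},
\begin{equation}\label{eq:Kprime}
\cK'=-bS+u\check D^*D-\sqrt r\,(QT\check\tau')^*D-\sqrt r\,\check D^*QT\tau' .
\end{equation}

\section{Monotonicity of the speed}\label{sec:mono}

In this section we assume $\mu^2\ge pq$ and fix $\lambda>0$. Theorem~\ref{thm:main} follows from two estimates on $R=q^{-1}(p/v-1/b)$.

\begin{proposition}\label{pro:one}
If $p\le\frac34$ or $\mu\ge\frac32\sqrt l$, then $\mu^2b^2R'<pb'$.
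\end{proposition}

\begin{proposition}\label{pro:two}
If $p\ge\frac34$ and $\mu\le\frac32\sqrt l$, then $\mu^2b^2R'<pb'$.
\end{proposition}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
At least one of the propositions applies. Since $b'>0$,
\[
\Big(\frac pv\Big)'=-\frac{b'}{b^2}+qR'<\frac{b'}{b^2}\Big(\frac{pq}{\mu^2}-1\Big)\le0 ,
\]
and so $v'>0$. If instead $\mu^2<pq$, then $v$ is eventually decreasing by Theorem~\ref{thm:known}.
\end{proof}

\subsection{The case $p\le\frac34$ or $\mu\ge\frac32\sqrt l$}

Under this assumption we choose
\[
\beta=\max\{z,\min(1,\sqrt\mu)\},\qquad \alpha=z/\beta,\qquad\sigma=z .
\]
Then $(\tau,\check\tau)$ equals $(z/\beta,z\beta)$ on front sets, $(z^2/\beta,\beta)$ on mixed sets, and $(z,z)$ on back sets.

\begin{lemma}\label{lem:asym}
We have $\|(\check D-D)w\|^2\le\frac9{16}\mu\ip w{Nw}$. In particular, $\cL$ is coercive.
\end{lemma}

\begin{proof}
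Note that $\check D-D=\sqrt r\,QT(\tau-\check\tau)$. On front, mixed and back sets, $\sqrt r(\tau-\check\tau)$ takes the values $k_1$, $-k_2$ and $0$, where
\[
k_1=\sqrt l\,(1-\beta^2)/\beta,\qquad k_2=\sqrt r\,(\beta-z^2/\beta).
\]
Either $\beta=1$ or $\beta\ge\max(z,\sqrt\mu)$, so $k_1^2\le l(1-z^2)^2/\mu$. Either $\beta=z$ or $\beta\le\sqrt\mu$, so $k_2^2\le\mu$.

Apply the second formula in \eqref{eq:Q}, writing $x=w_A$ and $y=w_{A\cup e_-}$. If $A$ is back, then so is $A\cup e_-$, and the term vanishes. If $A$ is mixed, the term is at most $\frac\mu2(2x^2+2y^2)$, and both sets have at least two elements. If $A$ is front, then $A\cup e_-$ is mixed and the term is at most
\[
\Big(pk_1^2+\frac q2k_2^2\Big)(x^2+2y^2)\le\mu\Big[\frac{pl(1-z^2)^2}{\mu^2}+\frac q2\Big](x^2+2y^2).
\]
For $\mu\ge\frac32\sqrt l$ the square bracket is at most $\frac49p+\frac q2\le\frac12$. For $q\ge\frac14$ it is at most $\frac1{16q}+\frac q2\le\frac9{16}$, by \eqref{eq:elem} and $\mu^2\ge pq$. This proves the bound. Coercivity follows from $\ip{\check Dw}{Dw}\ge-\frac14\|(\check D-D)w\|^2$.
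\end{proof}

Introduce the unit vectors $a,\bar a$ and the solutions $\xi,\zeta$ given by
\[
a=\frac{\phi_+-z\phi_-}{\sqrt{1+z^2}},\qquad \bar a=\frac{z\phi_+-\phi_-}{\sqrt{1+z^2}},\qquad \cL\xi=\mu a,\qquad\cL^*\zeta=\mu a .
\]
We differentiate \eqref{eq:formula} along the curve on which $\alpha$ and $z^2/\sigma$ are constant. At the given $\lambda$, the derivative of $(\phi_+-\sigma\phi_-)/(1-z^2)$ is $-2z(z\phi_+-\phi_-)/(1-z^2)^2$. Hence
\[
\mu^2b^2R'=cJ,\qquad\text{where}\qquad J=-b\ip\zeta{\cK'\xi}-2s\mu\ip{\bar a}\xi .
\]
By \eqref{eq:der}, we have to prove that
\begin{equation}\label{eq:goal}
J<p(\delta+4h).
\end{equation}

\begin{lemma}\label{lem:J}
Let $\nu=b\sqrt{2(1+p)l/\mu}$, $m=\max(1,\frac94\nu)$ and
\[
\Gamma=\frac{m^2p\delta}{2m-b^2}+\frac34\,mph\,(\beta^{-2}+3)+3ph(b+b^2).
\]
For every $\theta\in[0,1]$,
\begin{equation}\label{eq:J}
J\le\theta^2\Gamma+\frac32\,m\mu(1-\theta)^2-\Big(4-\frac{3c}m\Big)\mu h .
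\end{equation}
\end{lemma}

\begin{proof}
Let $F$ be the projection onto the Walsh functions of front sets. Along our curve, $\tau'=-2\tau(1-F)$ and $\check\tau'=-2\check\tau F$. So \eqref{eq:Kprime} gives
\begin{align*}
J={}&b^2\ip\zeta{S\xi}-bu\ip{\check D\zeta}{D\xi}-2s\mu\ip{\bar a}\xi\\
&-2b\sqrt r\,\ip{QT\check\tau F\zeta}{D\xi}-2b\sqrt r\,\ip{\check D\zeta}{QT\tau(1-F)\xi}.
\end{align*}
The functions $\psi_-=\eta_+\phi_-$ and $\psi_+=\eta_+T\phi_+$ are orthogonal and have norm $\sqrt p$. Using $Q\phi_+=QT\phi_-=0$, $Q\phi_-=\psi_-$, $QT\phi_+=\psi_+$ and $h=l/(1+z^2)$, we compute
\begin{gather*}
Da=-\sqrt h\,(\psi_-+\beta^{-1}\psi_+),\qquad \check Da=-\sqrt h\,(\psi_-+\beta\psi_+),\qquad \ip a{Sa}=p\delta,\\
\sqrt r\,QT\check\tau Fa=\beta\sqrt h\,\psi_+,\qquad QT\tau(1-F)a=0,\qquad s\ip{\bar a}a=2h .
\end{gather*}
Write $\xi=\theta a+f$ and $\zeta=\theta a+\check f$, and define nonnegative numbers by
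\begin{gather*}
n^2=\mu\ip f{Nf},\qquad E^2=\ip\xi{S\xi},\qquad g=\|D\xi\|,\\
\check n^2=\mu\ip{\check f}{N\check f},\qquad \check E^2=\ip\zeta{S\zeta},\qquad \check g=\|\check D\zeta\| .
\end{gather*}
The diagonal operators $\check\tau F$ and $\tau(1-F)$ are bounded by $z$, and $bu\le\frac14$. With \eqref{eq:QT} this yields
\begin{equation}\label{eq:J1}
J\le b^2E\check E+\tfrac14g\check g+\nu(\check ng+n\check g)-2\theta b\beta\sqrt h\,\ip{\psi_+}{D\xi}-2s\mu\ip{\bar a}f-4\theta\mu h .
\end{equation}

Next, test $\cL\xi=\mu a$ against $f$. We have $\check Df=D\xi-\theta Da+(\check D-D)f$, so Lemma~\ref{lem:asym} gives
\begin{equation}\label{eq:en1}
0\le-n^2-E^2-g^2+\tfrac34ng+\theta\sqrt{p\delta}\,E+\theta\ip{Da}{D\xi}+(1-\theta)\mu\ip af .
\end{equation}
In the same way, testing $\cL^*\zeta=\mu a$ against $\check f$,
\begin{equation}\label{eq:en2}
0\le-\check n^2-\check E^2-\check g^2+\tfrac34\check n\check g+\theta\sqrt{p\delta}\,\check E+\theta\ip{\check Da}{\check D\zeta}+(1-\theta)\mu\ip a{\check f}.
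\end{equation}
Add $m$ times \eqref{eq:en1} and $m$ times \eqref{eq:en2} to \eqref{eq:J1}. The terms containing $E$ or $\check E$ sum to at most
\[
2\max_{x}\Big(m\theta\sqrt{p\delta}\,x-\big(m-\tfrac{b^2}2\big)x^2\Big)=\frac{\theta^2m^2p\delta}{2m-b^2}.
\]
Since $xy\le\frac59x^2+\frac9{20}y^2$ and $\frac34+\frac49\le\frac65$, we have
\[
\tfrac34(ng+\check n\check g)+\tfrac49(\check ng+n\check g)+\tfrac14g\check g\le\tfrac23(n^2+\check n^2+g^2+\check g^2).
\]
As $\nu\le\frac49m$ and $m\ge1$, the remaining quadratic terms therefore sum to at most $-\frac m3(n^2+\check n^2+g^2+\check g^2)$. The remaining linear terms are at most $B_1g+B_2\check g+B_3n+B_4\check n$, where
\begin{align*}
B_1^2&=\theta^2ph\big(m^2+(m/\beta+2b\beta)^2\big),& B_2^2&=\theta^2m^2ph(1+\beta^2),\\
B_3^2&=\mu\big(m^2(1-\theta)^2-8mh(1-\theta)+4ch\big),& B_4^2&=\mu m^2(1-\theta)^2 .
\end{align*}
Here $B_3=\sqrt\mu\,\|m(1-\theta)a-2s\bar a\|$. Using $Bx-\frac m3x^2\le\frac3{4m}B^2$ and $\beta\le1\le m$, we arrive at
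\[
J\le\theta^2\Gamma+\tfrac32m\mu(1-\theta)^2+\tfrac{3c}m\mu h-6(1-\theta)\mu h-4\theta\mu h ,
\]
which implies \eqref{eq:J}.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{pro:one}]
We verify \eqref{eq:goal} in two cases.

\emph{Case $m=1$.} Minimising \eqref{eq:J} over $\theta$ gives $J\le(\frac1\Gamma+\frac2{3\mu})^{-1}-\mu h$. Let $B=p(\delta+4h)+\mu h$ and $y=2B/(3\mu)$. It suffices to show that $\Gamma\le B(1+y)$, because then $\frac1\Gamma+\frac2{3\mu}\ge\frac1B(\frac1{1+y}+y)>\frac1B$.

By \eqref{eq:elem} we have $u^2\ge4l\ge4h$ and $\delta=u-2l\ge u(1+b)/2$. Also $B\ge pu$. Hence
\[
By\ge\frac{8p^2h}{3\mu},\qquad \delta-\frac\delta{2-b^2}\ge\frac{\delta u(1+b)}2\ge h(1+b)^2 .
\]
Since $\mu/p\ge q/\mu$, we have $\beta^{-2}\le\max(1,1/\mu)\le\frac\mu p+\frac p\mu$. Altogether,
\begin{align*}
\frac{B(1+y)-\Gamma}{ph}&\ge(1+b)^2+4+\frac\mu p+\frac{8p}{3\mu}-\frac34\Big(\frac\mu p+\frac p\mu+3\Big)-3(b+b^2)\\
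&=\frac{11}4-b-2b^2+\frac\mu{4p}+\frac{23p}{12\mu}\ \ge\ -\frac14+1>0 .
\end{align*}

\emph{Case $m>1$.} If $\mu\ge\frac32\sqrt l$, then $\nu^2\le\frac83\sqrt l\,(1-2\sqrt l)^2\le\frac{16}{81}$ and $m=1$. So in the present case $p\le\frac34$. We have
\[
m^2\mu=\tfrac{81}8(1+p)\,b^2l .
\]
As $b^2l\le\frac1{64}$, this gives $\mu<(1+p)/6$ and hence $pq<(1+p)^2/36$. The concave function $p(1-p)-(1+p)^2/36$ is positive at $\frac1{25}$ and at $\frac34$. Therefore $p<\frac1{25}$, and
\begin{equation}\label{eq:small}
\frac p\mu\le\frac\mu q\le\frac{11\,b^2l}{m^2},\qquad \frac p{\mu^2}\le\frac{25}{24}.
\end{equation}
Take $\theta=1$ in \eqref{eq:J}. Since $\frac{m^2}{2m-b^2}-1\le\frac{(m-1)^2}{2m-1}\le\frac{m^2}8$ and $3(b+b^2)-4\le2m$, we obtain
\[
\frac{J-p(\delta+4h)}{\mu h}\le\frac{m^2p\delta}{8\mu h}+\frac{17mp}{4\mu}+\frac{3mp}{4\mu\beta^2}+\frac{3c}m-4 .
\]
We bound the first three terms using \eqref{eq:small}. As $b^2l/h=b^2c/r\le c^2$ and $c^2\delta\le\frac4{27}$, the first is at most $\frac{11}{54}$. As $b^2l\le b\sqrt l/8\le s/8\le\delta/16$, the second is at most $3\delta/m$. As $\mu<1$, we have $\beta^2\ge\max(\mu,l)$, so the third is at most $\min(\frac{25m}{32},\frac{33}{4m})$. Recalling that $c+\delta=1$,
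\[
\frac{J-p(\delta+4h)}{\mu h}\le\frac{11}{54}+\min\Big(\frac{25m}{32},\frac{33}{4m}\Big)+\frac3m-4 .
\]
The two middle terms sum to at most $\frac{121}{32}$ for $1\le m\le3$, by convexity of $\frac{25m}{32}+\frac3m$, and to at most $\frac{15}4$ for $m\ge3$. The right-hand side is thus at most $\frac{11}{54}-\frac7{32}<0$.
\end{proof}

\subsection{The case $p\ge\frac34$ and $\mu\le\frac32\sqrt l$}

Now we choose $\alpha=z$ and $\sigma=1$. Then $\tau=\check\tau=z$ on front and mixed sets, while $(\tau,\check\tau)=(1,z^2)$ on back sets.

\begin{lemma}\label{lem:coer}
For $w\in\cH$ in the domain of $N$,
\[
\ip w{\cL w}\ge\frac\mu2\big(\|w\|^2+w_+^2\big)+\frac b2w_-^2+\ip w{Sw}+\frac12\|Dw\|^2 .
\]
\end{lemma}

\begin{proof}
Let $G$ be the projection onto the Walsh functions of back sets, and $H$ the projection onto those of sets with all levels at most $0$. Then $HQ=QH$ and $HT=TG$. So $(1-H)D=(1-H)\check D$. With $y_0=QHw$ and $y_1=QTGw$,
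\[
\ip{H\check Dw}{HDw}=r\ip{y_0-z^2y_1}{y_0-y_1}=\frac c2\|y_0-y_1\|^2+\frac b2\big(\|y_0\|^2-\|y_1\|^2\big).
\]
As $c\ge r$, it follows that $\ip{\check Dw}{Dw}\ge\frac12\|Dw\|^2+\frac b2(\|y_0\|^2-\|y_1\|^2)$. Since $QT\phi_-=0$, we have $\|y_1\|^2\le\|Gw\|^2-w_-^2$. Keeping only the back sets in the formula \eqref{eq:Q} for $\|y_0\|^2$, we find
\[
\|y_0\|^2-\|y_1\|^2\ge w_-^2-\sum_{A\text{ back}}\Big(w_A^2-\big(\sqrt p\,w_A+\sqrt q\,w_{A\cup e_+}\big)^2\Big).
\]
For real $x,y$ we have
\[
x^2-(\sqrt p\,x+\sqrt q\,y)^2\le\sqrt{pq}\,(x^2+2y^2).
\]
Indeed, with $k=\sqrt{p/q}\ge\sqrt3$, the difference of the two sides is $q$ times the form $(k-1)x^2+2kxy+(2k+1)y^2$, whose determinant $k^2-k-1$ is positive. Hence the sum over back sets is at most $\mu(\ip w{Nw}-w_+^2)$. The lemma follows since $b\le1$ and $N\ge1$ on $\cH$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{pro:two}]
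Let $\cL\xi=\mu(\phi_+-z^2\phi_-)$ and $\cL^*\zeta=\mu(\phi_+-\phi_-)$. Differentiating \eqref{eq:formula} with $\alpha$ and $\sigma$ held constant gives
\[
\mu^2b^2R'=-2s^2\mu\ip\zeta{\phi_+-\phi_-}-rb\ip\zeta{\cK'\xi}\le rb\,|\ip\zeta{\cK'\xi}| ,
\]
because $\mu\ip\zeta{\phi_+-\phi_-}=\ip\zeta{\cL\zeta}\ge0$. Here $\tau'=0$ and $\check\tau'=-2\check\tau$, so \eqref{eq:Kprime} reads
\[
\cK'=-bS+\sqrt r\,\big(uQ+(2-u)QT\check\tau\big)^*D .
\]
The operator in front of $D$ has norm at most $u+2\sqrt l\le2u$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\ip\zeta{\cK'\xi}^2\le\Big(\ip\xi{S\xi}+\tfrac12\|D\xi\|^2\Big)\Big(b^2\ip\zeta{S\zeta}+8u^2\|\zeta\|^2\Big).
\end{equation}
By \eqref{eq:elem} we have $b+\mu\le1$. Lemma~\ref{lem:coer}, applied to $\xi$ and to $\zeta$, shows that
\begin{align*}
\ip\xi{S\xi}+\tfrac12\|D\xi\|^2&\le\mu\big(\xi_+-\xi_+^2-z^2\xi_--\tfrac12\xi_-^2\big)\le\frac\mu4(1+2z^4)\le\frac{\mu c}{4b},\\
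\ip\zeta{S\zeta}&\le\mu(\zeta_+-\zeta_+^2-\zeta_-)-\tfrac b2\zeta_-^2\le\frac{\mu(b+2\mu)}{4b}\le\frac\mu{4b^2},\\
\|\zeta\|^2&\le2\zeta_+-\zeta_+^2-2\zeta_--\tfrac b\mu\zeta_-^2\le1+\frac\mu b\le\frac1b .
\end{align*}
Moreover, $b'=bu+2l\ge uc$. Inserting these bounds into \eqref{eq:CS} and using \eqref{eq:elem},
\[
\Big(\frac{rb\ip\zeta{\cK'\xi}}{b'}\Big)^2\le\frac{r^2}c\Big(\frac{b\mu^2}{16u^2}+2\mu\Big)\le\frac{\mu^2}{16u^2}+2\mu r\le\frac9{256}+3\sqrt l\,(1-\sqrt l)^2\le\frac9{256}+\frac49 .
\]
This is smaller than $\frac9{16}\le p^2$, as required.
\end{proof}

\section{The speed below the critical curve}\label{sec:below}

\subsection{Unimodality close to the curve}

\begin{proof}[\bf Proof of Theorem~\ref{thm:below}(1)]
Fix $p$ and write $v=V(z,\mu)$. By \cite[Lemmas 2.2, 2.3 and Proposition 3.1]{AGSS}, $e^{1/\mu}V$ is the expected displacement during one regeneration cycle. The number $\mathcal U$ of attempts in a cycle is the number of births in an excursion of a birth-and-death chain with birth rate $1$ and death rate $\mu$ per individual. It has exponential tails, is independent of the attempted directions, and is stochastically decreasing in $\mu$. Decomposing according to the directions, as in \cite[(2.2)]{YW}, we get
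\[
e^{1/\mu}V(z,\mu)=\sum_{k\ge1}\ \sum_{y_1,\dots,y_k}F_\mu(y_1,\dots,y_k)\prod_{i=1}^k\pi_z(y_i).
\]
Here $\pi_z$ is the law of an attempted step, which is smooth in $z\in[0,1]$. The coefficient $F_\mu$ is a finite sum over trajectories of the jump chain. It is continuous in $\mu$ and satisfies $|F_\mu|\le k\,\P(\mathcal U=k)$. The first two $z$-derivatives of the $k$-th term are $\cO(k^3\P(\mathcal U=k))$. Hence $\partial_zV$ and $\partial_z^2V$ are continuous on $[0,1]\times(0,\infty)$.

Let $\mu_c=\sqrt{pq}$. By Theorems~\ref{thm:known} and~\ref{thm:main}, we have $\partial_zV(\cdot,\mu_c)<0$ on $(0,1]$ and $\partial_z^2V(0,\mu_c)<0$. So there is $z_0>0$ such that, for all $\mu$ close to $\mu_c$, we have $\partial_z^2V<0$ on $[0,z_0]$ and $\partial_zV<0$ on $[z_0,1]$. If also $\mu<\mu_c$, then $\partial_zV(0,\mu)>0$ by Theorem~\ref{thm:known}. Thus $\partial_zV$ has exactly one zero, at which it changes sign.
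\end{proof}

\subsection{Many local maxima}

For each half-integer $\kappa\in\N+\frac12$ we define below a number $w_\kappa(p)$, which does not depend on $\lambda$ or $\mu$. It is the normalised speed of an idealised walk corresponding to the regime $\mu\asymp z^\kappa$.

\begin{proposition}\label{pro:rise}
Fix $\omega,M>0$ and a half-integer $\kappa>3$ with $3M<2\kappa(\kappa-3)$. Let $\mu=p^M$ and $z=\omega p^{M/\kappa}$. Then, as $p\to0$,
\[
\frac v{p\mu}=w_\kappa(p)-(2+o(1))z^2 .
\]
\end{proposition}

\begin{proposition}\label{pro:drop}
For every odd $n\ge3$ there is $c_n>0$ such that $w_{n+1/2}(p)-w_{n-1/2}(p)\ge c_np^n$ for all sufficiently small $p$.
\end{proposition}

\begin{proof}[\bf Proof of Theorem~\ref{thm:below}(2)]
Let $n_0$ be a large odd integer and $M=\lceil\frac35n_0^2\rceil$. Then each $n\in\{n_0,n_0+2,\dots,n_0+2K-2\}$ satisfies
\[
3M<2\big(n-\tfrac12\big)\big(n-\tfrac72\big)\qquad\text{and}\qquad n\big(n+\tfrac12\big)<2M .
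\]
Put $\lambda_\kappa=\frac M\kappa\log\frac1p$. By the first inequality, Proposition~\ref{pro:rise} applies to $\kappa=n\pm\frac12$. It gives $v(\lambda_{n+1/2}-1)<v(\lambda_{n+1/2})$ for small $p$. By the second inequality, $e^{-2\lambda_{n\pm1/2}}=o(p^n)$. So the two propositions together give $v(\lambda_{n-1/2})<v(\lambda_{n+1/2})$. The $K$ intervals $[\lambda_{n+1/2}-1,\lambda_{n-1/2}]$ are disjoint for small $p$ and have the required property.
\end{proof}

\subsection{Regeneration for small $p$}

Condition on the origin being isolated in $\eta_0$. This does not affect the almost sure speed. We keep track of a finite set $O$ of open edges and a finite set $Y$ of closed edges, both empty at first. Let $\partial$ be the set of edges outside $O$ which contain the position of the walker or an endpoint of an edge of $O$. We observe the states of the edges in $O\cup\partial$, and only the refresh clocks of the edges in $Y$. There are three kinds of \textbf{events}.
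\begin{itemize}
\item Each edge of $O$ closes at rate $q\mu$. It leaves $O$, and the at most $4d$ edges which thereby leave $O\cup\partial$ join $Y$.
\item Each edge of $Y$ is refreshed at rate $\mu$. It leaves $Y$, and we do not look at its new state.
\item Each edge of $\partial$ opens at rate $p\mu$ and joins $O$. We then inspect the edges that enter $\partial$ one at a time, adding the open ones to $O$, until all edges of $\partial$ are closed. Edges entering $\partial$ are deleted from $Y$.
\end{itemize}
Given these observations, the edges outside $O\cup\partial\cup Y$ are independent Bernoulli variables with parameter $p$. Between events the walker moves in its component $C$ of $O$, which may be a single vertex, and the sets $O,\partial,Y$ do not change. The next event occurs at rate $\varrho\mu$, where $\varrho=q|O|+|Y|+p|\partial|$. The walker's position at that moment has law $\Pi_{C,\varrho}(x,\cdot)$, the law of the walk on $C$ started at $x$ and stopped at an independent exponential time of rate $\varrho\mu$.

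The process regenerates whenever it returns to $O=Y=\emptyset$, and it leaves this state at rate $2dp\mu$. For one excursion from it, let $\Delta$ be the displacement in direction $\e_1$, and let $\Theta$ be the sum of $1/\varrho$ over the intervals between events. Let $\cN$ be the number of \textbf{discoveries}, that is, of additions of an edge to $O$. We write $C_d$ for constants depending only on $d$, and take $p$ small.

There are at most $C_dk$ events and inspections before the $(k+1)$-st discovery. During an excursion, $\varrho\ge q\max(1,|O|)$ and $|\partial|\le6d\max(1,|O|)$. So each event or inspection after the initial opening is a discovery with conditional probability at most $6dp/q$. A union bound gives
\begin{equation}\label{eq:tail}
\P(\cN>k)\le(C_dp)^k,\qquad\text{and we also have}\qquad|\Delta|+\Theta\le C_d\,\cN .
\end{equation}
By the law of large numbers,
\begin{equation}\label{eq:cycle}
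\frac v{p\mu}=\frac{2d\,\E[\Delta]}{1+2dp\,\E[\Theta]}.
\end{equation}
The right-hand side depends only on the discrete chain which alternates events with moves according to $\Pi_{C,\varrho}$. The bounds \eqref{eq:tail} remain valid if $\Pi_{C,\varrho}$ is replaced by any Markov kernel on the vertices of $C$.

\subsection{The walk on a finite cluster}

Let $C$ be a finite connected subgraph of $\Z^d$ with $|C|$ edges, and let $\kappa$ be a half-integer. Join all vertices of $C$ to a new vertex $\dagger$. Assign the cost $-2x_1$ to an edge $\{x,x+\e_1\}$, the cost $1-2x_1$ to a transverse edge $\{x,x+\e_k\}$ with $k\ge2$, and the cost $\kappa-2x_1$ to $\{x,\dagger\}$.

In a spanning tree of this graph, the \textbf{root} of $x$ is the last vertex before $\dagger$ on the path from $x$ to $\dagger$. Let $\Pi_C^\kappa(x,\cdot)$ be the law of the root of $x$ in a uniformly chosen spanning tree of minimal cost. We define $w_\kappa(p)$ as the right-hand side of \eqref{eq:cycle} for the chain with kernels $\Pi_C^\kappa$.

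The \textbf{top} of $C$ is the set of its vertices with maximal first coordinate. For $n=2k+1\ge3$, an \textbf{$n$-fork} consists of a transverse edge $\{x,x'\}$ and the two straight \textbf{legs} from $x$ and $x'$ to the \textbf{tips} $x+k\e_1$ and $x'+k\e_1$.

\begin{lemma}\label{lem:kernel}
Fix $C$ and $\kappa$, and let $z\to0$ with $\varrho\mu z^{-\kappa}$ bounded away from $0$ and $\infty$. Then $\Pi_{C,\varrho}=\Pi_C^\kappa+\cO(z^{1/2})$, and the error is $\cO(z^2)$ if $|C|\le\kappa-2$. Moreover, the following hold for odd $n\ge3$.
\begin{itemize}
\item[\rm(a)] If $|C|\le n+1$, then $\Pi_C^{n+1/2}(x,\cdot)$ is uniform on the top of $C$.
\item[\rm(b)] If $|C|\le n$ and $C$ is not an $n$-fork, the same holds for $\Pi_C^{n-1/2}(x,\cdot)$.
\item[\rm(c)] If $C$ is an $n$-fork, possibly with one leg prolonged by one edge, then $\Pi_C^{n-1/2}$ sends each vertex to the top of its own leg.
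\end{itemize}
\end{lemma}

\begin{proof}
Give each edge of $C$ the conductance $z^{\text{cost}}$, and each edge at $\dagger$ the conductance $\gamma z^{\text{cost}}$, where $\gamma=\varrho\mu/(rz^\kappa)$. The jump rates and the stopping rate at $x$ equal $rz^{2x_1}$ times the corresponding conductances. Choose a spanning tree with probability proportional to the product of its conductances. By Wilson's theorem \cite[Theorem 4.1]{LP}, its path from $x$ to $\dagger$ has the law of the loop erasure of the network walk from $x$ to $\dagger$. So the root of $x$ has law $\Pi_{C,\varrho}(x,\cdot)$.

All trees of minimal cost have the same multiset of edge costs. The edges at $\dagger$ are exactly those of non-integer cost, so all these trees have the same number of roots and the same weight. Every other tree costs at least $\frac12$ more. This proves the first claim.

Suppose that a tree has more than one root. Choose an edge $e$ of $C$ whose endpoints have different roots $y,y'$, with $y_1\le y_1'$. Together with the tree, $e$ determines a simple path in $C$ from $y$ to $y'$. Let $y_1-k$ be the least first coordinate on this path. If $k\ge1$, the path contains at least $2k$ edges parallel to $\e_1$, and a transverse edge where the first coordinate is least. So in any case it has at least $2k+1$ edges. The cost of $e$ is at most $2k+1-2y_1$. Replacing $\{y,\dagger\}$ by $e$ therefore gives a spanning tree whose cost is lower by at least
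\[
\kappa-(2k+1),\qquad\text{where }2k+1\le|C| .
\]
If $|C|\le\kappa-2$, it follows that there is a single root with probability $1-\cO(z^2)$, and that minimal trees have a single root. Given a single root, its law is proportional to $z^{-2y_1}$, which is uniform on the top up to $\cO(z^2)$. This proves the second claim.

In (a) we have $2k+1\le n<\kappa$ by parity, so minimal trees have a single root. For $\kappa=n-\frac12$ and $|C|\le n$, a minimal tree with two roots forces $2k+1=n=|C|$. Then $C$ equals the path above and is an $n$-fork, which gives (b).

For (c), place the tips of the fork at first coordinate $0$. The edges of the legs cost at most $n-1$, and the cheapest edge from each leg to $\dagger$ starts at its top and costs at most $n-\frac12$. The transverse edge costs $n$. The greedy algorithm shows that the unique minimal tree consists of the two legs, each joined to $\dagger$ at its top.
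\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{pro:rise}]
We estimate the change in $\E[\Delta]$ and $\E[\Theta]$ when $\Pi_C^\kappa$ is replaced by $\Pi_{C,\varrho}$. Fix $k$ with $p^k=o(z^2)$. By \eqref{eq:tail}, excursions with $\cN>k$ contribute $o(z^2)$ in either chain.

There are finitely many trajectories with $\cN\le k$. The probability of each is a product of kernel entries and a factor $\cO(p^{\cN-1})$ common to both chains. By Lemma~\ref{lem:kernel}, the contribution of trajectories with $2\le\cN\le\kappa-2$ changes by $\cO(pz^2)$. That of trajectories with $\kappa-2<\cN\le k$ changes by $\cO(p^{\kappa-3}z^{1/2})$, which is $o(z^2)$ because $3M<2\kappa(\kappa-3)$.

On $\{\cN=1\}$, a single edge at the origin opens and then closes. The contribution to $\E[\Theta]$ changes by $\cO(z^2)$. Only the edges $e_+$ and $e_-$ contribute to $\Delta$, each with probability $(1-\cO(p))/(2d)$. The idealised walker always crosses $e_+$ and never crosses $e_-$. Since $\mu=o(z^2)$, the true walker ends on the far side of these edges with probabilities
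\[
\frac r{c+\varrho\mu}=1-z^2+o(z^2)\qquad\text{and}\qquad\frac l{c+\varrho\mu}=z^2+o(z^2).
\]
Thus the numerator in \eqref{eq:cycle}, which is bounded, changes by $-(2+o(1))z^2$. The denominator is $1+\cO(p)$ and changes by $\cO(pz^2)$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{pro:drop}]
We mark the chains with $\kappa=n\pm\frac12$ by superscripts $\pm$. Their transition rules are invariant under the isometries of $\Z^d$ that preserve the first coordinate, and we regard states modulo these isometries.

As long as there have been at most $n$ discoveries, the two kernels agree unless $C$ is an $n$-fork, by Lemma~\ref{lem:kernel}. In that case no edge has closed yet, so $O=C$ and $Y=\emptyset$. Both kernels then send the walker to a tip, and the two resulting states differ by a reflection. We can therefore couple the chains so that they agree up to and including the event, with its inspections, at which the number of discoveries first exceeds $n$. Afterwards they run independently. By \eqref{eq:tail},
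\begin{equation}\label{eq:Theta}
\E[\Theta^+]-\E[\Theta^-]=\cO(p^n).
\end{equation}

We claim that $\Delta^+\ge\Delta^-$ if $\max(\cN^+,\cN^-)\le n+1$. This is clear if the chains never separate. Otherwise they separate in a common cluster $C$ with $|C|\le n+1$, and no further discoveries occur. Both walkers then stay in $C$. By Lemma~\ref{lem:kernel}(a), the $+$ walker moves to the top of $C$ and stays there as edges close. This proves the claim.

Now consider the following scenario. The excursion begins with the opening of $e_-$, which reveals an $n$-fork with a tip at the origin. By Lemma~\ref{lem:kernel}(c), the $-$ walker stays at the origin. The next event prolongs the other leg by exactly one edge. The $+$ walker then reaches first coordinate $1$, while the $-$ walker again stays. In the $-$ chain the following event closes the new edge, and neither chain makes a further discovery. This scenario has probability at least $c'p^n$ for some $c'=c'(n,d)>0$, and on it $\Delta^+=1$ and $\Delta^-\le0$.

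By \eqref{eq:tail}, the event $\max(\cN^+,\cN^-)>n+1$ contributes $\cO(p^{n+1})$ to $\E[\Delta^+-\Delta^-]$. Hence $\E[\Delta^+]-\E[\Delta^-]\ge c'p^n-\cO(p^{n+1})$. Inserting this and \eqref{eq:Theta} into \eqref{eq:cycle} completes the proof.
\end{proof}

\end{document}
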